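\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\iIm}{Im}

\begin{document}
\title{A functional equation for Euler products without Whittaker models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a functional equation, with an explicit periodic correction factor, for the degree $56$ $L$-function of a level one holomorphic cusp form on the exceptional tube domain. The factor is a product of quotients of sines, indexed by the zeros and poles in the critical strip that have no mirror image. It is constant if and only if the completed $L$-function has finitely many poles. A similar formula holds for the $L$-functions in the constant terms of cuspidal Eisenstein series on split groups, under a local condition at the ramified primes and without any global Whittaker model. We do not prove that the factor is always constant.
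\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main theorems} This paper concerns the functional equation of Langlands' Euler products for cusp forms that are not generic. The main example is the last group in the row of the magic triangle that contains $\GSp_6$; see \cite[Appendix B]{pollack}.

Let $J$ be the Jordan algebra of three-by-three Hermitian matrices over the definite octonions over $\Q$. Let $H$ be the group of similitudes of the symplectic and quartic forms on Freudenthal's space $\Q \oplus J \oplus J \oplus \Q$. It is of type $E_7$, it is split at every finite prime, and its symmetric space is the exceptional tube domain
\[\mathcal H_J = \{X + iY : X, Y \in J \otimes \R,\ Y > 0\}.\]
We normalize weights of modular forms on $\mathcal H_J$ so that the canonical bundle has weight $18$.

\begin{definition}\label{hol} Let $k \geq 18$ be even. A cuspidal automorphic representation $\pi$ of $H(\A)$ is \emph{holomorphic of level one and weight $k$} if
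\begin{itemize}
\item its central character is trivial;
\item $\pi_p$ is unramified for every prime $p$;
\item $\pi_\infty$ contains the holomorphic discrete series of scalar weight $k$.
\end{itemize}
\end{definition}

The Satake parameters of such a $\pi$ lie in the simply connected group $E_7(\C)$. Write $L(\pi,s)$ for the Euler product attached to the $56$-dimensional representation. With $\kappa = (k-9)/2$ and $\Gamma_\C(s) = 2(2\pi)^{-s}\Gamma(s)$, the completed $L$-function is
\begin{equation}\label{completed}
\Lambda(\pi,s) = \Gamma_\C(s+3\kappa)\,\Gamma_\C(s+\kappa)\prod_{j=-4}^{4}\Gamma_\C(s+|\kappa+j|)\prod_{j=-8}^{8}\Gamma_\C(s+|\kappa+j|)\; L(\pi,s).
\end{equation}
For $0 < \rRe \rho < \frac12$, set
\[ b_\rho(s) = \frac{\sin \pi(\rho - s)}{\sin \pi(\overline{\rho}+s)} \cdot \frac{\sin \pi\overline{\rho}}{\sin \pi \rho}.\]

\begin{theorem}\label{MainThm} Let $\pi$ be as in Definition \ref{hol}, and put
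\[m(\rho) = \ord_{s=\rho}\Lambda(\pi,s) - \ord_{s=1-\rho}\Lambda(\pi,s).\]
There is a sign $\epsilon$ such that
\begin{equation}\label{FE}
\Lambda(\pi,s) = \epsilon\, \Lambda(\pi,1-s) \prod_{0 < \rRe \rho < 1/2} b_\rho(s)^{m(\rho)}
\end{equation}
on all of $\C$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Lambda(\pi,s) = \pm\Lambda(\pi,1-s)$;
\item $\Lambda(\pi,s)$ has finitely many poles;
\item $\Lambda(\pi,s)$ has no poles, or has no zeros, in some left half-plane;
\item the divisor of $\Lambda(\pi,s)$ in $0 < \rRe s < 1$ is invariant under $s \mapsto 1-s$.
\end{enumerate}
\end{theorem}

In particular, if all zeros and poles of $\Lambda(\pi,s)$ in the open critical strip lie on the critical line, then the usual functional equation holds up to sign. With no hypothesis, it holds at every point where special values are studied.

\begin{corollary}\label{MainCor} Let $\pi$ be as in Definition \ref{hol}. The quotient $\Lambda(\pi,s)/\Lambda(\pi,1-s)$ has absolute value one on every line $\rRe s \in \frac12\Z$, and equals $\pm 1$ at every point of $\frac12\Z$. For all large integers $j$, $L(\pi,s)$ vanishes to order exactly $28$ at $s = \frac12 - j$.
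\end{corollary}

The argument is not special to $E_7$. Let $G$ be a split connected reductive group over a number field $F$, let $P = MU$ be a maximal parabolic subgroup, and let $r_1, \dots, r_d$ be the graded pieces of the action of the dual group of $M$ on the dual nilradical. Let $\pi$ be a unitary cuspidal representation of $M(\A_F)$ that satisfies the following local condition.
\begin{itemize}
\item[$(*)$] At every finite place $v$, $\pi_v$ is a subquotient of a representation parabolically induced from a generic supercuspidal representation.
\end{itemize}
The condition holds at $v$ if, for example, $\pi_v$ has an Iwahori-fixed vector. It imposes nothing at infinity, and it does not require $\pi$ to have a nonzero Whittaker coefficient. It serves only to define the local factors $\gamma(s,\pi_v,r_i,\psi_v)$; see section \ref{sec:int}. Let $S$ be a finite set of places containing the infinite places and those where $F$, $\pi$ or the additive character $\psi$ ramifies. Define $R_i$ by
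\begin{equation}\label{Rdef}
L^S(s,\pi,r_i) = R_i(s) \prod_{v \in S}\gamma(s,\pi_v,r_i,\psi_v)\; L^S(1-s,\pi,r_i^\vee).
\end{equation}
Langlands' conjecture is that $R_i = 1$.

\begin{theorem}\label{GenThm} For every $i$ one has $|R_i(0)| = 1$ and
\[R_i(s) = R_i(0)\prod_{0 < \rRe\rho < 1/2} b_\rho(s)^{\ord_\rho R_i}.\]
The function $R_i$ is constant if and only if $L^S(s,\pi,r_i)\prod_{v \mid \infty}L(s,\pi_v,r_i)$ has no poles in some left half-plane.
\end{theorem}

Thus an integral representation that controls the poles yields the functional equation, up to a constant of absolute value one and with the expected local factors. This is so even if the integral unfolds to a non-unique model and has no local functional equation.

These results fall short of the conjectured functional equation. We do not show that $m(\rho)$ is always zero, and we do not determine $\epsilon$. Nor do we treat $L$-functions that occur in no constant term, such as the Spin $L$-function of Siegel modular forms of large degree.

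\subsection{Euler products of non-generic forms} The meromorphic continuation of the $L$-functions above comes from the method of Langlands \cite{langlandsEP}. Shahidi \cite{shahidi} proved the functional equation for globally generic $\pi$. For non-generic forms on classical groups, one has the doubling method \cite{gpsr}, and the local coefficients of Friedberg-Goldberg \cite{fg} for Bessel models.

For the Spin $L$-function of level one Siegel modular forms of degree three, Pollack \cite{pollack} proved the functional equation and the finiteness of poles by a Rankin-Selberg integral, assuming that a maximal Fourier coefficient is nonzero. B\"ocherer-Das \cite{bd} removed this assumption, and Chenevier-Gan \cite{cg} constructed the Spin lifting to $\GL_8$. As noted in \cite{pollack}, the functional equation and the finiteness of poles are the two properties that the Langlands-Shahidi method does not give for holomorphic forms. Theorem \ref{MainThm} shows that on $\mathcal H_J$ they are equivalent. Both hold for the Ikeda type lifts of Kim-Yamauchi \cite{ky}, whose $L$-functions factor. We know of no integral representation that applies to general holomorphic cusp forms on $\mathcal H_J$.

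The starting point is elementary: Langlands' identity for the constant term can be rearranged to say that $R_i(s+1) = R_i(s)$. The induction on $i$ is the one used in \cite{langlandsEP} and \cite{shahidi}. We use M\"uller's finite order theorem as Gelbart-Shahidi do in \cite{gs}. The product in (\ref{FE}) is modeled on the factorization of the scattering determinant due to Selberg \cite{selberg}.

\subsection{Layout of paper} Section \ref{sec:E7} places $H$ in a group of type $E_8$ and computes the archimedean factor. Section \ref{sec:int} collects the facts we need about intertwining operators. We prove the periodicity of $R_i$ in section \ref{sec:per}. In section \ref{sec:prod} we obtain the product formula and deduce the theorems.

\section{The exceptional tube domain}\label{sec:E7}
The group $H$ is the Levi subgroup of the Heisenberg parabolic $P = HU$ of the quaternionic group $G$ of type $E_8$ over $\Q$; see \cite{pollackQ}. The group $G$ is split at every finite prime. The dual nilradical is $r_1 \oplus r_2$, with $\dim r_1 = 56$ and $\dim r_2 = 1$. The character $r_2$ corresponds to the highest coroot, which is central in $H$. Hence if $\pi$ has trivial central character,
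\begin{equation}\label{r1r2} L(s,\pi,r_1) = L(s,\pi,r_1^\vee) = L(\pi,s), \qquad L(s,\pi,r_2) = \zeta(s).\end{equation}

\begin{lemma}\label{gamma} For $\pi$ as in Definition \ref{hol}, the factor $L(s,\pi_\infty,r_1)$ is the product of gamma functions in (\ref{completed}).
\end{lemma}
\begin{proof} Let $\varpi_7$ be the minuscule fundamental weight of $E_7$, and let $\rho_c$ be half the sum of the positive compact roots. Half the sum of the positive noncompact roots is $9\varpi_7$. The Harish-Chandra parameter of $\pi_\infty$ is therefore $(k-9)\varpi_7 + \rho_c$. Under $E_6$ one has $56 = 1 + 27 + 27^\vee + 1$, and $\varpi_7$ acts on these pieces by $\frac32, \frac12, -\frac12, -\frac32$. Under the principal $\SL_2$ of $E_6$ one has $27 = 1 + 9 + 17$. So the eigenvalues of the parameter in $r_1$ are
\[\pm 3\kappa, \qquad \pm\kappa, \qquad \pm(\kappa + j) \text{ for } |j| \leq 4, \qquad \pm(\kappa+j) \text{ for } |j| \leq 8.\]
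They lie in $\frac12 + \Z$, so none is zero. Each pair $\pm w$ with $w>0$ corresponds to the representation of the Weil group induced from $z \mapsto (z/\overline z)^{w}$, whose $L$-factor is $\Gamma_\C(s+w)$.
\end{proof}

From now on $(F,G,P,M,\pi,S)$ is in one of two cases. In the \emph{split case} it is as in Theorem \ref{GenThm}. In the \emph{holomorphic case}, $F = \Q$, $G$ is the group above, $M = H$, $\pi$ is as in Definition \ref{hol}, and $S = \{\infty\}$.

\section{Intertwining operators}\label{sec:int}
Let $\overline P = M\overline U$ be the opposite parabolic, and let $\varpi$ be the fundamental weight attached to $P$. Then $r_i$ is spanned by the root spaces of the coroots $\beta^\vee$ with $\langle \varpi,\beta^\vee\rangle = i$. Write $I_P(\pi,s)$ and $I_{\overline P}(\pi,s)$ for the normalized inductions of $\pi \otimes |\varpi|^s$. Integration over $\overline U$, respectively $U$, defines operators
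\[\mathcal M(s): I_P(\pi,s) \rightarrow I_{\overline P}(\pi,s), \qquad \overline{\mathcal M}(s): I_{\overline P}(\pi,s) \rightarrow I_P(\pi,s),\]
convergent for $\rRe s \gg 0$, respectively $\rRe s \ll 0$. We use Tamagawa measures, factored so that the integral points have volume one outside $S$. The operators are tensor products of local operators $\mathcal M_v(s)$ and $\overline{\mathcal M}_v(s)$.

By the Gindikin-Karpelevich formula \cite{langlandsEP}, the factors outside $S$ act on the spherical vectors by
\begin{equation}\label{GK}
c(s) = \prod_{i=1}^d \frac{L^S(is,\pi,r_i)}{L^S(is+1,\pi,r_i)} \qquad\text{and}\qquad c'(s) = \prod_{i=1}^d \frac{L^S(-is,\pi,r_i^\vee)}{L^S(1-is,\pi,r_i^\vee)}.
\end{equation}
Conventions in the literature differ by interchanging $r_i$ and $r_i^\vee$. Ours is fixed by (\ref{GK}).

\subsection{Global facts} We use the following three theorems.
\begin{itemize}
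\item[(E1)] If $\pi$ is cuspidal, or is the trivial representation, then $\mathcal M(s)$ and $\overline{\mathcal M}(s)$ continue meromorphically and $\overline{\mathcal M}(s)\mathcal M(s) = 1$. This is Langlands' functional equation for discrete inducing data \cite{langlandsFE}, \cite{mw}.
\item[(E2)] If $\pi$ is cuspidal, each matrix coefficient of $\mathcal M(s)$ between $K$-finite standard sections has finitely many poles in $\rRe s \geq 0$ \cite[Chapter IV]{mw}.
\item[(E3)] If $\pi$ is cuspidal, these matrix coefficients are meromorphic of finite order, that is, quotients of entire functions of finite order. This is due to M\"uller \cite{muller1}, \cite{muller2}.
\end{itemize}

\subsection{Local facts} Suppose $v$ is archimedean. Then $\gamma(s,\pi_v,r_i,\psi_v)$ denotes the Artin factor of the Langlands parameter of $\pi_v$. Arthur \cite[Theorem 2.1 and Section 3]{arthur} proved the following for every irreducible $\pi_v$, with Haar measures that do not depend on $\pi_v$. If $\mathcal M_v(s)$ and $\overline{\mathcal M}_v(s)$ are divided by the local analogues of $c(s)$ and $c'(s)$, the resulting operators are inverse to one another, and their $K_v$-finite matrix coefficients are rational in $s$.

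Suppose $v$ is finite. The matrix coefficients of $\mathcal M_v(s)$ are rational functions of a power of $q_v^{-s}$ \cite{waldspurger}. By $(*)$, $\pi_v$ has the same supercuspidal support as a generic representation. We define $\gamma(s,\pi_v,r_i,\psi_v)$ to be Shahidi's factor \cite[Theorem 3.5]{shahidi} for that representation. It is a rational function of $q_v^{-s}$, and by multiplicativity it depends only on the supercuspidal support.

At every place, these factors satisfy
\begin{equation}\label{locFE}\gamma(s,\pi_v,r_i,\psi_v)\,\gamma(1-s,\pi_v,r_i^\vee,\overline{\psi}_v) = 1.\end{equation}
Since $\pi_v$ is unitary, its complex conjugate is its contragredient, and so also
\begin{equation}\label{locConj}\overline{\gamma(\overline s,\pi_v,r_i,\psi_v)} = \gamma(s,\pi_v,r_i^\vee,\overline{\psi}_v).\end{equation}
See \cite[Sections 3 and 7]{shahidi} for the finite places.

\begin{lemma}\label{planch} For $v \in S$ there is a constant $a_v > 0$, independent of $\pi_v$, such that
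\[\overline{\mathcal M}_v(s)\mathcal M_v(s) = a_v \prod_{i=1}^d \frac{\gamma(is+1,\pi_v,r_i,\psi_v)}{\gamma(is,\pi_v,r_i,\psi_v)}.\]
\end{lemma}
\begin{proof} By (\ref{locFE}), the product is the inverse of
\begin{equation}\label{mu}\prod_i \gamma(is,\pi_v,r_i,\psi_v)\,\gamma(-is,\pi_v,r_i^\vee,\overline\psi_v).\end{equation}
If $v$ is archimedean, the $\varepsilon$-factors in (\ref{mu}) multiply to a positive constant that depends only on $\psi_v$ and $\dim U$. The lemma is then Arthur's theorem.

If $v$ is finite and $\pi_v$ is tempered and generic, the lemma is Shahidi's formula for the Plancherel measure \cite[Corollary 3.6]{shahidi}. In general, $\pi_v$ is a subquotient of the representation $\sigma_\chi$ of $M(F_v)$ induced from $\tau \otimes \chi$, where $\tau$ is a unitary generic supercuspidal representation and $\chi$ is an unramified character. For unitary $\chi$ in general position, $\sigma_\chi$ is irreducible, tempered and generic, so the identity holds for $\sigma_\chi$. Both sides are rational in $\chi$, so it holds for every $\chi$. The intertwining operators are functorial in the inducing representation, so the identity passes to subquotients.
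\end{proof}

\section{Periodicity}\label{sec:per}
In the split case we need some auxiliary groups. For $1 \leq j \leq d$, the coroots $\beta^\vee$ with $j \mid \langle\varpi,\beta^\vee\rangle$ form a closed subsystem of the coroot system. Let $G_j$ be the split group with the same maximal torus as $G$ and with these coroots. Then $M$ is the Levi subgroup of a maximal parabolic of $G_j$. Its fundamental weight is $\varpi/j$, and its dual nilradical is $r_j \oplus r_{2j} \oplus \cdots$. Section \ref{sec:int} applies to each $G_j$. By Shahidi's inductive construction, the local factors of $r_{ij}$ are the same for $G$ and for $G_j$.

\begin{lemma}\label{order} Each $R_j$ is meromorphic on $\C$. On the strip $0 \leq \rRe s \leq 1$ one has $R_j = AB$, where $A$ is meromorphic of finite order on $\C$, and $B$ and $1/B$ are holomorphic and bounded on the strip.
\end{lemma}
\begin{proof} For each $v \in S$, choose a nonzero $K_v$-finite matrix coefficient of $\mathcal M_v(s)$. By section \ref{sec:int}, these are meromorphic of finite order. Their product with $c(s)$ is a matrix coefficient of $\mathcal M(s)$. So $c(s)$ is meromorphic of finite order by (E3).

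Put $C_j(s) = L^S(s,\pi,r_j)/L^S(s+1,\pi,r_j)$. In the split case, the preceding paragraph applied to $G_j$ shows that $C_j(s)C_{2j}(2s)\cdots$ is meromorphic of finite order. By descending induction on $j$, so is $C_j$. In the holomorphic case the same conclusion follows from (\ref{r1r2}).

Choose an integer $N$ such that the Euler products for $r_j$ and $r_j^\vee$ converge absolutely in $\rRe s \geq N-1$. The formula
\[L^S(s,\pi,r_j) = L^S(s+N,\pi,r_j)\prod_{n=0}^{N-1}C_j(s+n),\]
with $N$ as large as we like, gives the meromorphic continuation. Since $\pi$ is unitary,
\begin{equation}\label{globConj} L^S(s,\pi,r_j^\vee) = \overline{L^S(\overline s,\pi,r_j)},\end{equation}
so the same statements hold for $r_j^\vee$. The local $\gamma$-factors have finite order. The lemma follows with $B(s) = L^S(s+N,\pi,r_j)/L^S(1-s+N,\pi,r_j^\vee)$.
\end{proof}

\begin{proposition}\label{periodic} For every $j$, one has $R_j(s+1) = R_j(s)$ and $\overline{R_j(\overline s)}\,R_j(1-s) = 1$.
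\end{proposition}
\begin{proof} The second identity follows from (\ref{locFE}), (\ref{locConj}) and (\ref{globConj}). For the first, put $Q_j(s) = R_j(s)/R_j(s+1)$. By (\ref{Rdef}),
\[Q_j(s) = \frac{L^S(s,\pi,r_j)}{L^S(s+1,\pi,r_j)}\cdot\frac{L^S(-s,\pi,r_j^\vee)}{L^S(1-s,\pi,r_j^\vee)}\cdot\prod_{v \in S}\frac{\gamma(s+1,\pi_v,r_j,\psi_v)}{\gamma(s,\pi_v,r_j,\psi_v)}.\]
Apply (E1) to a section that is spherical outside $S$. By (\ref{GK}) and Lemma \ref{planch},
\begin{equation}\label{key} a\prod_{i=1}^d Q_i(is) = 1, \qquad a = \prod_{v \in S}a_v > 0.\end{equation}

We claim that $a = 1$. The constant does not depend on $\pi$, and (\ref{key}) also holds for the trivial representation $\mathbf 1$ of $M(\A_F)$, so we compute it there. One has $L^S(s,\mathbf 1,r_i) = \prod_\mu \zeta_F^S(s+\langle\rho_M,\mu\rangle)$, where $\mu$ runs over the weights of $r_i$ and $\rho_M$ is half the sum of the positive roots of $M$. At finite places, $\gamma(s,\mathbf 1,r_i,\psi_v)$ is the corresponding product of Tate's factors. The functional equation of $\zeta_F$ thus shows that, for $\pi = \mathbf 1$,
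\[R_i(s) = \prod_{v \mid \infty}\frac{\prod_\mu \gamma(s+\langle\rho_M,\mu\rangle,\psi_v)}{\gamma(s,\mathbf 1,r_i,\psi_v)}.\]
At each $v$, the numerator and denominator are the $\gamma$-factors of two representations of the Weil group of the same dimension. By Stirling's formula, the leading term of $|\gamma(s+1)/\gamma(s)|$ as $s \to \infty$ along a vertical line depends only on that dimension and on $\psi_v$. Hence $|Q_i(s)| \to 1$ along vertical lines, and (\ref{key}) gives $a = 1$.

Return to the cuspidal $\pi$. In the split case, (\ref{key}) for $G_j$ reads $Q_j(s)Q_{2j}(2s)\cdots = 1$, so $Q_j = 1$ by descending induction. In the holomorphic case $R_2 = 1$ by (\ref{r1r2}) and Riemann's functional equation, so $Q_1 = 1$.
\end{proof}

\section{The periodic factor}\label{sec:prod}
\subsection{A product formula} The properties established in section \ref{sec:per} determine $R_j$ from its divisor, up to a constant.

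\begin{lemma}\label{blaschke} Let $R$ be a nonzero meromorphic function with $R(s+1) = R(s)$ and $\overline{R(\overline s)}R(1-s) = 1$. Suppose $R = AB$ as in Lemma \ref{order}. Then $|R| = 1$ on the lines $\rRe s \in \frac12\Z$, and
\[R(s) = R(0)\prod_{0 < \rRe\rho<1/2} b_\rho(s)^{\ord_\rho R}.\]
The product converges locally uniformly away from its zeros and poles. If $R$ has no zeros, or has no poles, in some left half-plane, then $R$ is constant.
\end{lemma}
\begin{proof} The hypotheses give $\overline{R(s)}R(n-\overline s) = 1$ for all $n \in \Z$. On the line $\rRe s = n/2$ this says $|R(s)| = 1$. In particular $R$ has no zeros or poles on these lines. The same identity gives $\ord_{-\overline\rho}R = -\ord_\rho R$.

Put $z = e^{2\pi i s}$ and $w = e^{2\pi i\rho}$. Then
\begin{equation}\label{bz} b_\rho(s) = \frac{z-w}{z-\overline w}\cdot\frac{1-\overline w}{1-w}.\end{equation}
So $b_\rho$ has simple zeros at $\rho+\Z$ and simple poles at $-\overline\rho+\Z$. It has absolute value one when $z$ is real, that is, when $\rRe s \in \frac12\Z$. Also $b_\rho(0) = 1$, and $b_\rho(s) = 1 + O(e^{-2\pi|\iIm\rho|})$ as $|\iIm \rho| \to \infty$, uniformly for $s$ in a compact set.

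Write $m(\rho) = \ord_\rho R$. In the rest of the proof, $\rho$ ranges over $0 < \rRe\rho<\frac12$. There $m(\rho) = \ord_\rho A$, and $A$ has finite order, so for some $e > 0$,
\begin{equation}\label{count}\sum_{|\iIm\rho| \leq T}|m(\rho)| \ll T^e \qquad (T \geq 1).\end{equation}
Hence $\Pi(s) = \prod_\rho b_\rho(s)^{m(\rho)}$ converges to a meromorphic function with the same divisor as $R$. The function $u = \log|R/\Pi|$ is harmonic on $\C$ and vanishes on the lines $\rRe s = 0$ and $\rRe s = \frac12$. We must show that $u = 0$.

Write $s = \sigma+it$. Both $|z-w|$ and $|z-\overline w|$ lie between $\bigl||z|-|w|\bigr|$ and $|z|+|w|$. By (\ref{bz}),
\[\bigl|\log|\Pi(s)|\bigr| \leq g(t) := \sum_\rho|m(\rho)|\log\coth\bigl(\pi|t-\iIm\rho|\bigr).\]
The function $\log\coth(\pi|x|)$ is integrable and decays exponentially. So (\ref{count}) gives $\int_{T \leq |t| \leq T+1}g(t)\,dt \ll T^e$. Consequently $g(t) \leq T^{e+1}$ on this range, outside a set of measure $O(1/T)$.

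By the minimum modulus theorem for entire functions of finite order, there is an $e'$ such that $\bigl|\log|A(s)|\bigr| \ll (1+|s|)^{e'}$ outside a union of discs whose radii have finite sum. It follows that for every large $T$ there are heights $t_+ \in [T,T+1]$ and $t_- \in [-T-1,-T]$ with
\[|u(\sigma+it_\pm)| \ll T^{\max(e+1,e')} \qquad (0 \leq \sigma \leq \tfrac12).\]

The function $h(s) = \cos(\pi(\sigma-\frac14))\cosh(\pi t)$ is harmonic, and $h(s) \geq \cosh(\pi t)/\sqrt2$ for $0 \leq \sigma \leq \frac12$. Fix $\delta > 0$. For $T$ large, $|u| \leq \delta h$ on the boundary of the rectangle $[0,\frac12]\times[t_-,t_+]$, and therefore inside it. Letting $T \to \infty$ and then $\delta \to 0$ gives $u = 0$ on the strip. Thus $R/\Pi$ is constant, equal to $R(0)$.

Finally, if $m(\rho) \neq 0$ for some $\rho$, then $R$ has zeros along one of the progressions $\rho+\Z$ and $-\overline\rho+\Z$, and poles along the other. This proves the last assertion.
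\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{GenThm}] By Lemma \ref{order} and Proposition \ref{periodic}, Lemma \ref{blaschke} applies to $R_i$. This gives the product formula and $|R_i(0)| = 1$.

Write $\Lambda^S(s,r) = L^S(s,\pi,r)\prod_{v\mid\infty}L(s,\pi_v,r)$. Then (\ref{Rdef}) becomes
\[\Lambda^S(s,r_i) = R_i(s)\,\Lambda^S(1-s,r_i^\vee)\prod_{v\mid\infty}\varepsilon(s,\pi_v,r_i,\psi_v)\prod_{v \in S,\ v \nmid \infty}\gamma(s,\pi_v,r_i,\psi_v).\]
For $\rRe s \ll 0$, every factor on the right other than $R_i$ is holomorphic and nonzero. So $\Lambda^S(s,r_i)$ and $R_i$ have the same divisor in a left half-plane. The last assertion of Lemma \ref{blaschke} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}] Put $R(s) = \Lambda(\pi,s)/\Lambda(\pi,1-s)$, and take for $\psi$ the standard character. By Lemma \ref{gamma} and (\ref{r1r2}), $R$ equals $R_1$ times the archimedean root number, a constant of absolute value one. So Lemma \ref{blaschke} applies to $R$, and $\ord_\rho R = m(\rho)$. By (\ref{r1r2}) and (\ref{globConj}), $R$ is real on the real axis. Hence $\epsilon = R(0)$ is a sign, and (\ref{FE}) follows.

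Clearly (1) implies (4), and (4) implies (1) by (\ref{FE}). Clearly (2) implies (3). Since $\Lambda(\pi,1-s)$ is holomorphic and nonzero for $\rRe s \ll 0$, (3) implies (1) by the last assertion of Lemma \ref{blaschke}.

It remains to show that (1) implies (2). For this it suffices to prove that $\Lambda(\pi,s)$ has finitely many poles in $\rRe s \geq \frac12$. Let $\xi$ be the completed Riemann zeta function, and set
\[c^*(s) = \frac{\Lambda(\pi,s)\,\xi(2s)}{\Lambda(\pi,s+1)\,\xi(2s+1)}.\]
By (\ref{GK}) and Arthur's theorem, $c^*(s)$ times a nonzero rational function is a matrix coefficient of $\mathcal M(s)$. By (E2), $c^*(s)$ has finitely many poles in $\rRe s \geq 0$. Now
\[\Lambda(\pi,s) = c^*(s)\,\frac{\xi(2s+1)}{\xi(2s)}\,\Lambda(\pi,s+1),\]
and $\xi(2s) \neq 0$ for $\rRe s \geq \frac12$. Since $\Lambda(\pi,s)$ is holomorphic for $\rRe s \gg 0$, finitely many applications of this identity prove the claim.
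\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}] By Lemma \ref{blaschke}, $|R| = 1$ on the lines $\rRe s \in \frac12\Z$. As $R$ is real on the real axis, $R = \pm1$ on $\frac12\Z$. For large $j$, the value $\Lambda(\pi,\frac12-j) = \pm\Lambda(\pi,\frac12+j)$ is therefore finite and nonzero. All shifts in (\ref{completed}) lie in $\frac12+\Z$, so each of the $28$ gamma factors has a simple pole at $s = \frac12-j$. Hence $L(\pi,s)$ has a zero of order $28$ there.
\end{proof}

\end{document}
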